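\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cc}{\subset\subset}
\newcommand{\weak}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[From capillarity to Plateau's problem]{A short proof of the convergence of capillarity problems to Plateau's problem}
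\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of King, Maggi and Stuvard recovers Plateau's problem as the vanishing volume limit of capillarity problems with a homotopic spanning condition. We give a short proof, based on one comparison argument and on the formula for the perimeter of a symmetric difference. The method also gives the existence of generalized minimizers. We point out a restriction on the competitors without which the theorem fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
In the model of King, Maggi and Stuvard \cite{KMS}, a soap film is an open set of volume $\e$ whose boundary spans a wire frame, and its energy is the area of that boundary. The theorem that gives their paper its title, \cite[Theorem 1.9]{KMS}, describes the limit $\e\to0^+$. The least energy tends to twice the least area of a spanning surface, and generalized minimizers converge to a surface of least area, counted twice.

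The purpose of this paper is to derive that theorem from textbook facts on sets of finite perimeter. The proof is complete by the end of section \ref{sec limit}. It does not presuppose the existence of minimizers, either in the capillarity problem or in Plateau's problem. In section \ref{sec existence} we use the same tools to construct generalized minimizers.

\subsection{Statements of the results}
We first describe the setting, then state the theorems and compare their proofs with the earlier ones.

\medskip
\noindent{\bf Spanning sets}: Let $n\ge1$, let $W\subset\R^{n+1}$ be compact, and set $\Om=\R^{n+1}\setminus W$. Let $\C$ be a non-empty family of smooth embeddings $\mathbb S^1\to\Om$ which contains every smooth embedding homotopic in $\Om$ to one of its members. Following \cite{HP,DGM}, we call $S\subset\Om$ {\bf spanning} if it is relatively closed and meets every $\gamma\in\C$. Plateau's problem is
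\[
\ell=\inf\{\Hn(S):S\text{ is spanning}\}\,.
\]

\noindent{\bf Assumptions}: Throughout, $\ell<\infty$, $\pa W=\pa\Om$ is smooth, and $\Om$ is connected. The last condition is implied by \cite[(1.11)]{KMS}. In Theorem \ref{thm limit} we also assume, as in \cite[(1.12)]{KMS}, that
\begin{equation}\label{hp}
\text{for some minimizer $S$ of $\ell$ and some $\eta_0>0$, no $\gamma\in\C$ lies in $U_{\eta_0}(S)$}\,,
\end{equation}
where $U_t$ denotes the open $t$-neighborhood.

\medskip
\noindent{\bf The capillarity problem and its competitors}: Given a class $\E$ of open subsets of $\Om$, let
\[
\psi(\e)=\inf\{\Hn(\Om\cap\pa E):E\in\E,\ |E|=\e,\ \Om\cap\pa E\text{ is spanning}\}\,.
\]
The class written in \cite{KMS} is the class $\E_{\rm all}$ of all open $E\subset\Om$ such that $\pa E$ is $\Hn$-rectifiable. Taken literally, this class is too large. Here and below $\kappa=(n+1)|B_1|^{1/(n+1)}$ is the isoperimetric constant.

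\begin{example}\label{example}
Let $S$ be a bounded rectifiable minimizer of $\ell$. (One exists, and $\ell>0$; see section \ref{sec compactness}.) Take distinct points $x_i\in\Om\setminus S$ whose set of accumulation points is $\overline S$. Choose radii $r_i$, with $\sum r_i^n$ as small as we like, so that the closed balls $\overline{B_{r_i}(x_i)}$ are disjoint and lie in $\Om\setminus S$. Then $E=\bigcup_iB_{r_i}(x_i)$ belongs to $\E_{\rm all}$, and $\Om\cap\pa E=S\cup\bigcup_i\pa B_{r_i}(x_i)$ is spanning. Adding a distant ball, we find $\ell\le\psi(\e)\le\ell+\kappa\,\e^{n/(n+1)}$. Thus for $\E=\E_{\rm all}$ the limit of $\psi$ is $\ell$, and not $2\ell$.
\end{example}

In the example, a part of $\pa E$ of positive area lies in the set $E^{(0)}$ of points where $E$ has density zero. This is tacitly excluded in step two of the proof of \cite[Lemma 2.11]{KMS}. There are three natural ways to make the exclusion explicit, and we treat all of them:
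\begin{align*}
\E_0&=\{E\in\E_{\rm all}:\Hn(\Om\cap\pa E\cap E^{(0)})=0\}\,,\\
\E_*&=\{E\in\E_{\rm all}:\Hn(\Om\cap\pa E\setminus\pa^*E)=0\}\,,\\
\E_\infty&=\{E\in\E_{\rm all}:E\text{ has smooth boundary in }\Om\}\,.
\end{align*}
Here $\pa^*E$ is the reduced boundary, and $\E_\infty\subset\E_*\subset\E_0$. The class $\E_0$ discards only the pathology just described. On $\E_*$ the energy is the perimeter in $\Om$. The class $\E_\infty$ is the one with which the problem is quoted in \cite{MNR}.

\medskip
\noindent{\bf The relaxed energy}: Let $\K$ be the family of pairs $(K,E)$ where $K$ is spanning and $\Hn$-rectifiable, $E\subset\Om$ is open, and $\Om\cap\overline{\pa^*E}=\Om\cap\pa E\subset K$. We set
\begin{equation}\label{mu}
\mu_{K,E}=\Hn\llcorner(\Om\cap\pa^*E)+2\,\Hn\llcorner(K\setminus\pa^*E)\,,\qquad\F(K,E)=\mu_{K,E}(\Om)\,.
\end{equation}
A {\bf generalized minimizer} of $\psi(\e)$ is a pair $(K,E)\in\K$ with $|E|=\e$ and $\F(K,E)=\psi(\e)$, such that some minimizing sequence $\{E_j\}_j$ for $\psi(\e)$ satisfies
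\begin{equation}\label{conv}
E_j\to E\ \text{ in $L^1$}\,,\qquad\Hn\llcorner(\Om\cap\pa E_j)\weak\mu_{K,E}\ \text{ in $\Om$}\,.
\end{equation}

\noindent{\bf The vanishing volume limit}: With the class of competitors made precise as above, the following statement contains \cite[Theorem 1.9]{KMS}.

\begin{theorem}[Convergence to Plateau's problem]\label{thm limit}
Assume \eqref{hp}, and let $\E$ be any one of $\E_0$, $\E_*$, $\E_\infty$. Then $\psi$ is lower semicontinuous on $(0,\infty)$, and
\[
\psi(\e)\le2\ell+\kappa\,\e^{n/(n+1)}\,,\qquad\lim_{\e\to0^+}\psi(\e)=2\ell\,.
\]
If $(K_h,E_h)\in\K$, $|E_h|\to0$ and $\F(K_h,E_h)\to2\ell$, then there is a minimizer $S$ of $\ell$ such that, along a subsequence,
\[
\mu_{K_h,E_h}\weak2\,\Hn\llcorner S\qquad\text{in $\Om$}\,.
\]
In particular this holds for generalized minimizers of $\psi(\e_h)$ when $\e_h\to0^+$.
\end{theorem}

\noindent{\bf Existence}: The energy $\F(\Om\cap\pa E,E)$ equals $\Hn(\Om\cap\pa E)$ exactly when $E\in\E_*$. For this class we also obtain the counterpart of \cite[Theorem 1.4]{KMS}, without assuming \eqref{hp}.

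\begin{theorem}[Existence of generalized minimizers]\label{thm existence}
Let $\E=\E_*$ and $\e>0$. Then
\[
\psi(\e)=\min\{\F(K,E):(K,E)\in\K,\ |E|=\e\}\le2\ell+\kappa\,\e^{n/(n+1)}\,.
\]
From any minimizing sequence for $\psi(\e)$, by extracting a subsequence and modifying its terms outside a ball containing $W$, one obtains a minimizing sequence which converges as in \eqref{conv} to a generalized minimizer $(K,E)$. Moreover $\mu_{K,E}=\theta\,\Hn\llcorner K$ with $\theta$ upper semicontinuous.
\end{theorem}

\begin{remark}\label{remark}
Thus $\theta=2$ a.e.\ on $K\setminus\pa^*E$ and $\theta=1$ a.e.\ on $\Om\cap\pa^*E$. In \cite[Theorem 1.4]{KMS} the second identity is stated at every point. We obtain it at every point of $\Om\cap\pa^*E$ where $K$ has an approximate tangent plane, which is the situation considered in step five of the proof given there. We make no claim about the remaining null set, which plays no role in Theorem \ref{thm limit}.
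\end{remark}

\noindent{\bf Proofs}: The argument in \cite{KMS} extends the method of De Lellis, Ghiraldin and Maggi \cite{DGM}. Cup, cone and slab competitors are built as boundaries of open sets, volumes are restored through a nucleation lemma, and rectifiability comes from Preiss' theorem. The density of the limit is then estimated from both sides, and concentration on the wire is excluded separately. The upper bound on $\psi$ uses a boundary monotonicity formula.

A second route is due to Maggi, Novack and Restrepo \cite{MNR}. They extend the spanning condition to Borel sets, characterize it through essential partitions of tubes, and prove a closure theorem for all sequences of bounded energy. They then show that the Borel and the closed Plateau problems agree, and obtain existence and the vanishing volume limit for a variant of $\psi$. Novack \cite{Nov} identifies the relaxed energy in that framework, and finer convergence results are proved in \cite{MNR26}.

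Our compactness theorem is less general than the closure theorem of \cite{MNR}, since it concerns only minimizing sequences. In exchange, we can work with closed sets and the original spanning condition throughout. We minimize $\F$ over pairs $(K,E)$, for which a cup competitor takes one line to define. If $\mu$ is the limit of the measures $\mu_{K_j,E_j}$, the proof consists of two observations.
\begin{enumerate}
\item In a small ball $B$ centered on $\spt\mu$, no component of $B\setminus K_j$ fills almost all of $B$. Hence some union $V_j$ of components divides $B$ into two parts of comparable volume.
\item The perimeter measures of $V_j$ and of $V_j\Delta E_j$ add up to at most $\mu_{K_j,E_j}$, and this inequality passes to the limit.
\end{enumerate}
Together they give at once the lower density bound, the rectifiability of $\spt\mu$, and the multiplicities $1$ and $2$. The limit pair is itself a competitor, so no upper density bound and no estimate near the wire is needed. Theorem \ref{thm limit} is proved without monotonicity formulas, blow-ups of $\mu$, or Preiss' theorem.

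Several ingredients are borrowed. Cup competitors and the tube argument of section \ref{sec compactness} come from \cite{DGM}. Sets of finite perimeter were used in place of Preiss' theorem in \cite{DDG}, and limits of local partitions detect multiplicity two in \cite{MNR}. The differential inequality behind (1) and the volume-fixing flows are of the kind used for clusters \cite{Alm,Mag}. Recovering a closed set from a density bound is an idea of \cite{DCL}. Symmetric differences are used in \cite{Nov} to approximate collapsed films, and we follow that idea in section \ref{sec existence}.

\section{Cups, multiplicity, volume fixing and thickening}\label{sec tools}
Section \ref{sec notation} fixes the notation, and section \ref{sec spanning} contains the topological facts we need. Each of the remaining four sections proves one lemma.

\subsection{Notation and terminology}\label{sec notation}
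From now on, boundaries, reduced boundaries and supports are taken relative to $\Om$, with the exception of $\pa W$. Rectifiable sets have finite $\Hn$-measure. We write $P(A)$ for the perimeter in $\R^{n+1}$, and $|D1_A|=\Hn\llcorner\pa^*A$ for the perimeter measure in $\Om$. We use freely the compactness and lower semicontinuity theorems and the isoperimetric inequalities for sets of finite perimeter \cite{Mag}, as well as the following facts.
\begin{itemize}
\item An open set whose topological boundary is $\Hn$-finite has finite perimeter \cite[Proposition 3.62]{AFP}.
\item If $f$ is a diffeomorphism, then $\pa^*f(A)=f(\pa^*A)$ modulo $\Hn$ \cite[Proposition 17.1]{Mag}.
\item For sets $A,A'$ of locally finite perimeter \cite[Section 16.1]{Mag},
\begin{equation}\label{symm}
\pa^*(A\Delta A')=\pa^*A\,\Delta\,\pa^*A'\qquad\text{modulo $\Hn$}\,.
\end{equation}
\end{itemize}
If $\spt|D1_A|$ is Lebesgue negligible, then $A$ agrees a.e.\ with the open set of those $x\in\Om$ such that $|B_r(x)\setminus A|=0$ for some $r>0$. We call this the {\bf normalized} representative of $A$. Its boundary is $\spt|D1_A|$, which is the closure of $\pa^*A$ in $\Om$.

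Let $\PP$ be the family of pairs $(K,E)$ such that $K$ is spanning, $\Hn(K)<\infty$, $|E|<\infty$, and $E$ agrees a.e.\ with a union of components of $\Om\setminus K$. Then $E$ has finite perimeter and $\pa^*E\subset K$, so \eqref{mu} makes sense. The family $\PP$ contains the pairs in $\K$ of finite volume, and it contains $(\pa E,E)$ for every competitor $E$ in $\psi$. We set
\[
\phi(v)=\inf\{\F(K,E):(K,E)\in\PP,\ |E|=v\}\,,\qquad v\ge0\,.
\]
By definition, and by testing with $(S\cup\pa B,B)$ for a ball $B\cc\Om$,
\begin{equation}\label{phi basic}
\phi(0)=2\ell\,,\qquad\phi(v)\le2\ell+\kappa\,v^{n/(n+1)}\,.
\end{equation}

\subsection{Spanning sets}\label{sec spanning}

\begin{lemma}\label{lemma loops}
{\rm(i)} A spanning set meets every continuous loop that is homotopic in $\Om$ to an element of $\C$.
{\rm(ii)} No element of $\C$ is contained in a ball $B\subset\Om$.
{\rm(iii)} Homeomorphisms of $\Om$ homotopic to the identity map spanning sets to spanning sets.
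\end{lemma}

\begin{proof}
Suppose such a loop misses a spanning set $K$. If $n\ge2$, a small perturbation makes it a smooth embedding, hence an element of $\C$ missing $K$, which is impossible.

If $n=1$, we perturb it into an immersion in general position. By \cite[Theorem 2.7]{HS}, a non-simple closed curve in general position on a surface, if homotopic to a simple one, has a subarc or two disjoint subarcs bounding an embedded disk (a monogon or a bigon). We delete the subarc, or exchange the two subarcs, and round the corners. This lowers the number of double points, preserves the homotopy class in $\Om$, and keeps the loop in $\Om\setminus K$. After finitely many steps the loop is embedded, and (i) follows.

If (ii) failed, then (i), applied to constant loops, would force every spanning set to contain $B$, against $\ell<\infty$. To prove (iii) for a homeomorphism $f$, apply (i) to $f^{-1}\circ\gamma$.
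\end{proof}

\subsection{Cup competitors}

\begin{lemma}\label{lemma cup}
Let $(K,E)\in\PP$, let $B_s\cc B_r\subset\Om$ be concentric balls, let $U$ be a component of $B_r\setminus K$, and let $N=B_r\setminus U$. Set
\[
K'=(K\setminus B_s)\cup(N\cap\pa B_s)\,,\qquad
E'=\begin{cases}E\setminus B_s&\text{if }|U\cap E|=0\,,\\ E\cup B_s&\text{if }|U\setminus E|=0\,.\end{cases}
\]
Then $(K',E')\in\PP$, $|E'\Delta E|\le|N\cap B_s|$, and
\begin{equation}\label{cup}
\F(K',E')\le\F(K,E)-\mu_{K,E}(B_s)+2\,\Hn(N\cap\pa B_s)\,.
\end{equation}
\end{lemma}

\begin{proof}
One of the two cases occurs because $U$ is connected. Since $U$ is open, $K'$ is relatively closed, and $1_{E'}$ is a.e.\ constant near each point of $\Om\setminus K'$. The two estimates follow from the definitions, as $K'\cap\overline{B_s}=N\cap\pa B_s$.

Suppose that $\gamma\in\C$ misses $K'$. By Lemma \ref{lemma loops}(ii), the components of $\gamma^{-1}(B_s)$ are open arcs. Finitely many of them cover the compact set $\gamma^{-1}(K)$, and $\gamma$ maps their endpoints into $\pa B_s\setminus K'\subset U$. On each of these arcs we replace $\gamma$ by a path in $U$ with the same endpoints. The new loop misses $K$, and it is homotopic to $\gamma$ because $B_r$ is convex. This contradicts Lemma \ref{lemma loops}(i).
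\end{proof}

\subsection{Multiplicity}

\begin{lemma}\label{lemma mult}
Let $(K_j,E_j)\in\PP$, with $E_j\to E$ in $L^1_{\rm loc}$ and $\mu_{K_j,E_j}\weak\mu$. Let $B\cc\Om$ be a ball, and let $V_j$ be a union of components of $B\setminus K_j$. Then a subsequence of $\{V_j\}_j$ converges in $L^1$ to a set $V$ of finite perimeter, and
\begin{equation}\label{mult}
|D1_V|\le\Hn\llcorner\pa^*E+2\,\Hn\llcorner(\pa^*V\setminus\pa^*E)\le\mu\qquad\text{in $B$}\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $B\cap\pa V_j\subset K_j$, the sets $V_j$ have bounded perimeters, and a limit $V$ exists. By \eqref{symm},
\[
|D1_V|+|D1_{V\Delta E}|=\Hn\llcorner\pa^*E+2\,\Hn\llcorner(\pa^*V\setminus\pa^*E)\,.
\]
The same identity for $V_j$ and $E_j$ shows that $|D1_{V_j}|+|D1_{V_j\Delta E_j}|\le\mu_{K_j,E_j}$ in $B$. We conclude by lower semicontinuity of perimeter.
\end{proof}

\subsection{Volume fixing}

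\begin{lemma}\label{lemma volume}
Let $(K_j,E_j)\in\PP$ have bounded energies, and let $|E_j|\to v>0$. There are a smooth vector field $X$ vanishing near $W$, with flow $f_t$, and times $t_j\to0$ such that, along a subsequence,
\[
|f_{t_j}(E_j)|=v\,,\qquad\Lip f_{t_j}\le1+C\,\big|v-|E_j|\big|\,,
\]
with $C$ independent of $j$. One may use any $X\in C^\infty_c(\Om;\R^{n+1})$ such that $\int_{E_j}\Div X$ has a non-zero limit.
\end{lemma}

\begin{proof}
Along a subsequence, $E_j\to E$ in $L^1_{\rm loc}(\R^{n+1})$, with $|E|\le v$. If $|E|>0$, then $1_E$ is not a.e.\ constant on the connected set $\Om$, so some $X\in C_c^\infty(\Om;\R^{n+1})$ has $\int_E\Div X\ne0$. If $|E|=0$, we take $X=0$ near $W$ and $X(x)=x$ for large $|x|$, so that $\int_{E_j}\Div X\to(n+1)v$.

In both cases $\int_{E_j}\Div X\to a\ne0$, $\nabla X$ is bounded, and $\Div X$ is constant outside a compact set. Therefore $\Lip f_t\le e^{C|t|}$ and, uniformly in $j$,
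\[
\frac d{dt}|f_t(E_j)|=\int_{E_j}(\Div X)\circ f_t\,\det\nabla f_t=\int_{E_j}\Div X+{\rm O}(t)\,.
\]
For large $j$, the intermediate value theorem gives $t_j$ with $|t_j|\le2\,|v-|E_j||/|a|$.
\end{proof}

As a consequence, for every $v>0$ there are $\Lambda,\delta_0>0$ such that
\begin{equation}\label{lip}
\phi(w)\ge\phi(v)-\Lambda\,|w-v|\qquad\text{whenever }|w-v|<\delta_0\,.
\end{equation}
Otherwise we could find pairs with $|E_j|=w_j\to v$, $w_j\neq v$, and $\F(K_j,E_j)<\phi(v)-j\,|w_j-v|$. Their images under $f_{t_j}$ would give $\phi(v)\le\F(K_j,E_j)+C\,|w_j-v|$, a contradiction for large $j$.

\subsection{Thickening a rectifiable set}

\begin{lemma}\label{lemma thick}
Let $Z\subset\Om$ be relatively closed and rectifiable, and let $\delta>0$. There are countably many non-negative $u_i\in C^\infty_c(\Om)$, each supported in a ball contained in $\Om\cap U_\delta(Z)$, whose supports are locally finite in $\Om$, and such that
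\[
Z\subset\bigcup_i\{u_i>1\}\,,\qquad\sum_i|\spt u_i|\le\delta\,,\qquad\sum_i\int|\nabla u_i|\le2\,\Hn(Z)+\delta\,.
\]
\end{lemma}

\begin{proof}
Call a ball $B_r(x)$ small if $x\in Z$ and $r\le\min\{\delta,\dist(x,W)/2\}$. Write $Z$ as the union of an $\Hn$-null set $Z_0$ and of countably many disjoint compact sets $Z_i$, each of which lies in a small ball and is a Lipschitz image of a compact subset of $\R^n$. For such sets $|U_t(Z_i)|/2t\to\Hn(Z_i)$ as $t\to0^+$ \cite[3.2.39]{Fed}. The function $(1-\dist(\cdot,Z_i)/t)_+$ equals $1$ on $Z_i$ and has total variation at most $|U_t(Z_i)|/t$. We take $t$ small, multiply by a factor slightly larger than $1$, and mollify. The resulting $u_i$ is supported in a small ball, exceeds $1$ on $Z_i$, and satisfies
\[
|\spt u_i|\le2^{-i-1}\delta\,,\qquad\int|\nabla u_i|\le2\,\Hn(Z_i)+2^{-i-1}\delta\,,\qquad i\ge1\,.
\]
Next we cover $Z_0$ by balls $B_{r_k}(x_k)$ whose doubles are small, with $\sum r_k^n$ as small as we like. For each $k$ we add a function in $C_c^\infty(B_{2r_k}(x_k))$ which equals $2$ on $B_{r_k}(x_k)$ and has total variation at most $C(n)\,r_k^n$.

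Finally, for each $m\in\mathbb Z$ we select finitely many of the sets $\{u_i>1\}$ which meet, and together cover, the compact set $Z\cap\{2^m\le\dist(\cdot,W)\le2^{m+1}\}$. We discard the functions that are never selected. On a small ball $\dist(\cdot,W)$ varies by a factor of at most $3$, so the remaining supports are locally finite.
\end{proof}

\section{Compactness of minimizing pairs}\label{sec compactness}
We treat zero and positive volumes together. Set $\phi_*(v)=\phi(v)$ for $v>0$, and $\phi_*(0)=\liminf_{w\to0^+}\phi(w)$. By \eqref{phi basic}, $\phi_*(0)\le\phi(0)$. For every $v\ge0$ there are sequences as in the next statement.

\begin{theorem}\label{thm compactness}
Let $v\ge0$, and let $(K_j,E_j)\in\PP$ satisfy $|E_j|\to v$ and $\F(K_j,E_j)\to\phi_*(v)$. Then there is $(K,E)\in\K$, with $K\cup E$ bounded, $K=\spt\mu_{K,E}$ and $|E|\le v$, such that along a subsequence
\[
E_j\to E\ \text{ in $L^1_{\rm loc}(\R^{n+1})$}\,,\qquad\mu_{K_j,E_j}\weak\mu_{K,E}\ \text{ in $\Om$}\,.
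\]
Moreover
\begin{equation}\label{value}
\phi_*(v)=\phi(v)=\F(K,E)+\kappa\,(v-|E|)^{n/(n+1)}\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $\mu_j=\mu_{K_j,E_j}$. Along a subsequence, $\mu_j\weak\mu$ and $E_j\to E$ in $L^1_{\rm loc}(\R^{n+1})$, with $\mu(\Om)<\infty$, $|E|\le v$ and $|D1_E|\le\mu$. We set $K=\spt\mu$.

If $v>0$, we take $\Lambda$ and $\delta_0$ from \eqref{lip}. If $v=0$, we take $\Lambda=0$ and $\delta_0=1$. We fix $r_0>0$ with $|B_{r_0}|<\delta_0$ and $\Lambda|B_{r_0}|^{1/(n+1)}\le\kappa/2$, and we set $\eta=13^{-(n+1)}$. A ball $B_r(x)$ will be called {\bf active} if $B_r(x)\cc\Om$, $r<r_0$ and $\mu(B_{r/2}(x))>0$.

\medskip
\noindent{\it Step one}: We prove that if $B_r=B_r(x)$ is active and $j$ is large, then every component of $B_r\setminus K_j$ has volume at most $(1-\eta)|B_r|$.

Otherwise, along a subsequence, there are components $U_j$ such that $N_j=B_r\setminus U_j$ satisfies $|N_j|<\eta|B_r|$. By Lemma \ref{lemma mult} we may assume that $\sum_j|N_j\Delta N|<\infty$ for a set $N$ with $|D1_N|\le\mu$ in $B_r$. Let $m(s)=|N\cap B_s|$. Then $m(r)\le\eta|B_r|$ and, by the coarea formula,
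\[
\Hn(N_j\cap\pa B_s)\to\Hn(N\cap\pa B_s)=m'(s)\qquad\text{for a.e.\ }s<r\,.
\]
Fix such an $s$, and let $(K'_j,E'_j)$ be the cup competitor defined by $U_j$ and $B_s$. Then
\[
\liminf_{j\to\infty}\F(K_j',E_j')\ge\phi_*(v)-\Lambda\,m(s)\,.
\]
For $v>0$ this follows from \eqref{lip} and $|E_j'\Delta E_j|\le|N_j\cap B_s|$. For $v=0$ we have $|U_j|>|E_j|$ for large $j$, so $E_j'=E_j\setminus B_s$ has vanishing volume, and the inequality follows from the definition of $\phi_*(0)$. By \eqref{cup} we deduce that
\begin{equation}\label{comparison}
\mu(B_s)\le2\,m'(s)+\Lambda\,m(s)\qquad\text{for a.e.\ }s<r\,.
\end{equation}
Since $\mu(B_{r/2})>0$ and $m$ is non-decreasing, \eqref{comparison} forces $m>0$ on $(r/2,r)$. The isoperimetric inequality, \eqref{comparison} and the choice of $r_0$ give, for a.e.\ $s<r$,
\[
\kappa\,m(s)^{\frac n{n+1}}\le P(N\cap B_s)\le\mu(B_s)+m'(s)\le3\,m'(s)+\frac\kappa2\,m(s)^{\frac n{n+1}}\,.
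\]
Hence $(m^{1/(n+1)})'\ge|B_1|^{1/(n+1)}/6$ a.e.\ on $(r/2,r)$. Integrating, we find $m(r)\ge12^{-(n+1)}|B_r|$, a contradiction.

\medskip
\noindent{\it Step two}: We prove that $K$ is rectifiable, that $K\cup E$ is bounded, and that $\mu\ge\mu_{K,E}$.

Let $B$ be an active ball of radius $r$. For large $j$ there is a union $V_j$ of components of $B\setminus K_j$ with
\[
\eta|B|\le|V_j|\le(1-\eta)|B|\,.
\]
Indeed, if some component has volume at least $\eta|B|$, we take that component and use step one. If not, we add components one at a time until the volume first reaches $\eta|B|$, which happens because $|K_j|=0$. Let $V_B$ be a limit of these sets, as in Lemma \ref{lemma mult}. (The subsequence may depend on $B$.) That lemma and the relative isoperimetric inequality give
\begin{equation}\label{VB}
2\,\Hn\llcorner(B\cap\pa^*V_B\setminus\pa^*E)\le\mu\,,\qquad\Hn(B\cap\pa^*V_B)\ge c(n)\,r^n\,.
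\end{equation}
Let $M$ be the union of the sets $B\cap\pa^*V_B$ over all active balls with rational center and radius. By \eqref{VB} and $|D1_E|\le\mu$,
\begin{equation}\label{M}
\Hn\llcorner M\le\Hn\llcorner\pa^*E+2\,\Hn\llcorner(M\setminus\pa^*E)\le\mu\,.
\end{equation}
In particular $M$ has finite measure, and it is rectifiable as a countable union of subsets of reduced boundaries.

If $x\in K$ and $r<\min\{r_0,\dist(x,W)\}$, then $B_r(x)$ contains a rational ball $B_\rho(y)$ with $\rho>r/2$ and $|x-y|<\rho/2$. This ball is active, so
\begin{equation}\label{density}
\mu(B_r(x))\ge\Hn(M\cap B_r(x))\ge c(n)\,r^n\,.
\end{equation}
A Borel set of finite $\Hn$-measure has $n$-dimensional density zero at $\Hn$-a.e.\ point of its complement \cite[Corollary 6.5]{Mag}. Therefore $\Hn(K\setminus M)=0$. It follows that $K$ is rectifiable and, by \eqref{M}, that $\mu\ge\mu_{K,E}$.

By \eqref{density} and $\mu(\Om)<\infty$, $K$ is bounded. We normalize $E$, so that $\pa E\subset K$. Since $|E|<\infty$, $E$ is bounded too.

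\medskip
\noindent{\it Step three}: We prove that $K$ is spanning, so that $(K,E)\in\K$. Suppose that $\gamma\in\C$ misses $K$. Then $\gamma$ has a compact tubular neighborhood $T\subset\Om\setminus K$ diffeomorphic to $\mathbb S^1\times D$, where $D$ is a closed $n$-disk. Each loop $\mathbb S^1\times\{z\}$ belongs to $\C$, so the Lipschitz projection $T\to D$ maps $K_j\cap T$ onto $D$. Hence $\Hn(K_j\cap T)\ge c(T)>0$. (The same argument shows that $\ell>0$.) We get $\mu(T)\ge\limsup_j\mu_j(T)>0$, although $T$ misses $\spt\mu$.

\medskip
\noindent{\it Step four}: We conclude the proof. Take $B_R=B_R(0)$ with $W\cup K\cup E\cc B_R$. By the coarea formula, for a generic $R$ and along a subsequence, $\Hn(E_j\cap\pa B_R)\to0$. Since $|E_j\setminus B_R|\to v-|E|$, the isoperimetric inequality for $E_j\setminus B_R$ gives
\[
\liminf_{j\to\infty}\mu_j(\Om\setminus B_R)\ge p:=\kappa\,(v-|E|)^{n/(n+1)}\,.
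\]
Let $B$ be a ball of volume $v-|E|$ at positive distance from $B_R$, with $B=\emptyset$ if $|E|=v$. The pair $(K\cup\pa B,E\cup B)$ has volume $v$ and energy $\F(K,E)+p$. Thus
\begin{equation}\label{chain}
\phi_*(v)\ge\limsup_{j\to\infty}\mu_j(\Om\cap B_R)+p\ge\mu(\Om)+p\ge\F(K,E)+p\ge\phi(v)\ge\phi_*(v)\,.
\end{equation}
Equality holds throughout. This proves \eqref{value} and, since $\mu\ge\mu_{K,E}$, also $\mu=\mu_{K,E}$.
\end{proof}

\section{The vanishing volume limit: Proof of Theorem \ref{thm limit}}\label{sec limit}
Only the case $v=0$ of Theorem \ref{thm compactness} is needed here. It says that
\begin{equation}\label{zero}
\liminf_{w\to0^+}\phi(w)=2\ell\,,
\end{equation}
and that, if $|E_h|\to0$ and $\F(K_h,E_h)\to2\ell$, then a subsequence of $\mu_{K_h,E_h}$ converges to $2\,\Hn\llcorner K$ for a bounded rectifiable minimizer $K$ of $\ell$. This is the convergence statement in Theorem \ref{thm limit}, and it remains to prove the assertions about $\psi$.

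\begin{proof}[Proof of Theorem \ref{thm limit}]
{\it Step one}: We prove lower semicontinuity. Let $E_j$ be competitors with bounded energies and with $|E_j|\to\e>0$. We apply Lemma \ref{lemma volume} to $(\pa E_j,E_j)$. The maps $f_{t_j}$ preserve $\E$ and the spanning condition, so along a subsequence
\[
\psi(\e)\le\Hn(\pa f_{t_j}(E_j))\le(1+{\rm o}(1))\,\Hn(\pa E_j)\,.
\]
Choosing $E_j$ with $\Hn(\pa E_j)\to\liminf_{w\to\e}\psi(w)$, when this is finite, gives the claim.

\medskip
\noindent{\it Step two}: We prove the upper bound. Let $S$ and $\eta_0$ be as in \eqref{hp}. By Theorem \ref{thm compactness}, applied to the constant sequence $(S,\emptyset)$, the set $Z=\spt(\Hn\llcorner S)\subset S$ is a bounded rectifiable minimizer of $\ell$. Apply Lemma \ref{lemma thick} to $Z$ with $\delta<\min\{\e,\eta_0\}$, and set $u=\sum_iu_i\in C^\infty(\Om)$. By the coarea formula and Sard's theorem, $u$ has a regular value $t\in(0,1)$ with $\Hn(\{u=t\})\le2\ell+\delta$. Then
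\[
F=\{u>t\}\in\E_\infty\,,\qquad Z\subset F\subset U_{\eta_0}(S)\,,\qquad|F|\le\delta\,.
\]
Each $\gamma\in\C$ meets $F$ and is not contained in $F$, so it meets $\pa F$. Adding a distant ball of volume $\e-|F|$ to the bounded set $F$, and letting $\delta\to0^+$, we obtain $\psi(\e)\le2\ell+\kappa\,\e^{n/(n+1)}$.

\medskip
\noindent{\it Step three}: We prove that $\liminf_{\e\to0^+}\psi(\e)\ge2\ell$. If $\E$ is $\E_*$ or $\E_\infty$, then $\Hn(\pa E)=\F(\pa E,E)$ for every competitor. Thus $\psi\ge\phi$, and we conclude by \eqref{zero}.

If $\E=\E_0$, we replace $\mu_{K,E}$ by
\[
\mu'_{K,E}=\Hn\llcorner K+\Hn\llcorner(K\cap E^{(0)})\,.
\]
The corresponding infimum $\phi'$ satisfies $\phi'\le\psi$ and \eqref{phi basic}, so it suffices to prove \eqref{zero} for $\phi'$. Like $\mu_{K,E}$, the measure $\mu'_{K,E}$ depends locally on the pair, lies between $\Hn\llcorner K$ and $2\,\Hn\llcorner K$, and equals the latter when $|E|=0$. For $v=0$, the proof of Theorem \ref{thm compactness} uses only these properties and \eqref{mult} with $E=\emptyset$, that is, $2\,|D1_V|\le\mu$ in $B$.

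To check this inequality, consider the sets $V_j\setminus E_j$ and $B\setminus(V_j\cup E_j)$. They are disjoint from each other and from $E_j$, and their reduced boundaries in $B$ lie in $K_j$. At a point common to both reduced boundaries each set has density $1/2$, so $E_j$ has density zero. Hence
\[
|D1_{V_j\setminus E_j}|+|D1_{B\setminus(V_j\cup E_j)}|\le\mu'_{K_j,E_j}\qquad\text{in $B$}\,.
\]
The two sets converge to $V$ and $B\setminus V$, and so $2\,|D1_V|\le\mu$ in $B$, as required.
\end{proof}

\section{Generalized minimizers: Proof of Theorem \ref{thm existence}}\label{sec existence}
Now $\E=\E_*$, so that $\psi\ge\phi$. In steps one to three we prove the opposite inequality, by approximating a minimizer of $\phi(\e)$. Theorem \ref{thm compactness} then applies to minimizing sequences for $\psi(\e)$, and in step four we recover any volume lost at infinity.

\begin{proof}[Proof of Theorem \ref{thm existence}]
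{\it Step one}: Let $(K,E)\in\K$ be any bounded pair with $|E|=\e$, $\F(K,E)=\phi(\e)$ and $K=\spt\mu$, where $\mu=\mu_{K,E}$. Theorem \ref{thm compactness} provides one, after adding a distant ball if necessary. We show that $K\setminus\pa^*E$ is relatively closed up to a null set.

We move $(K,E)$ by the flow of $X\in C^\infty_c(\Om;\R^{n+1})$, use \eqref{lip}, and differentiate at time zero. This gives
\[
\Big|\int\Div^KX\,d\mu\Big|\le\Lambda\,\Big|\int_{\pa^*E}X\cdot\nu_E\,d\Hn\Big|\le\Lambda\int|X|\,d\mu\,,
\]
where $\Div^K$ is the tangential divergence and $\nu_E$ the outer normal. Thus $\mu$ is the weight of a rectifiable varifold with bounded mean curvature. Such a measure has an $n$-dimensional density $\theta$ at every point, and $\theta$ is upper semicontinuous \cite[17.8]{Sim}. By rectifiability, $\theta=1$ a.e.\ on $\pa^*E$ and $\theta=2$ a.e.\ on $K\setminus\pa^*E$. If $K$ has an approximate tangent plane at $x\in\pa^*E$, then $K$ and $\pa^*E$ both have density one at $x$, so $\theta(x)=1$, as claimed in Remark \ref{remark}.

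The set $Z=\{\theta\ge2\}\subset K$ is relatively closed, and it agrees with $K\setminus\pa^*E$ modulo $\Hn$. Since $K=\spt\mu$, we have $K=Z\cup\pa E$. Given $\delta>0$, we take the functions $u_i$ of Lemma \ref{lemma thick} for $Z$, and set $O=\bigcup_i\{u_i>1\}$. In the next two steps all sets are normalized.

\medskip
\noindent{\it Step two}: We construct $E'\in\E_*$ which agrees with $E$ near each point of $\Om\setminus O$, and satisfies
\[
|E'\Delta E|\le\delta\,,\qquad\Hn(\pa E')\le\Hn(\pa^*E)+\delta\,.
\]
Cover $Z$ by balls $B_{r_k}(x_k)$, $k\geq1$, whose doubles are compactly contained in $O$ and are locally finite in $\Om$. We smooth $E$ in one ball at a time.

Let $A$ be the set obtained before the $k$-th stage, so that $\Hn(\pa A)<\infty$. By \cite[Theorem 13.8]{Mag} there are smooth open sets $A_h\to A$ in $L^1_{\rm loc}$ with $|D1_{A_h}|\weak|D1_A|$. After passing to a subsequence, for a.e.\ $s\in(r_k,2r_k)$ the ball $B=B_s(x_k)$ satisfies
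\[
\Hn\big(\pa B\cap(\pa A\cup\pa A_h)\big)=0\quad\forall h\,,\qquad\Hn\big(\pa B\cap(A\Delta A_h)\big)\to0\,.
\]
We replace $A$ by $(A\setminus B)\cup(A_h\cap B)$. The perimeter changes by
\[
|D1_{A_h}|(B)-|D1_A|(B)+\Hn\big(\pa B\cap(A\Delta A_h)\big)\,,
\]
and we choose $h$ so that this quantity and $|B\cap(A\Delta A_h)|$ are at most $2^{-k}\delta$. The new set has smooth or empty boundary near every point of $\overline B$ outside the null set $\pa B\cap(\pa A\cup\pa A_h)$.

The process stabilizes on compact subsets of $\Om$, and we let $E'$ be its limit. The balls cover $Z$, hence $\Hn$-almost all of $\pa E\setminus\pa^*E$. Thus $\Hn(\pa E'\setminus\pa^*E')=0$, and $E'$ has the required properties.

\medskip
\noindent{\it Step three}: We prove that $\psi(\e)\le\phi(\e)$. Choose inductively regular values $t_i\in(0,1)$ of $u_i$ such that the sets $G_i=\{u_i>t_i\}$ satisfy
\[
\Hn(\pa G_i)\le\int|\nabla u_i|\,,\qquad\Hn\Big(\pa G_i\cap\Big(\pa E'\cup\bigcup_{k<i}\pa G_k\Big)\Big)=0\,.
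\]
This is possible because the first condition holds on a set of levels of positive measure, and the second fails for at most countably many levels. Let
\[
F=E'\,\Delta\,G_1\,\Delta\,G_2\,\Delta\cdots\,,
\]
which is locally a finite symmetric difference. By \eqref{symm}, $|D1_F|=|D1_{E'}|+\sum_i|D1_{G_i}|$. Hence $\pa F=\pa E'\cup\bigcup_i\pa G_i$ and
\[
F\in\E_*\,,\qquad|F\Delta E|\le2\delta\,,\qquad\Hn(\pa F)\le\Hn(\pa^*E)+2\,\Hn(Z)+2\delta=\phi(\e)+2\delta\,.
\]
Each $\gamma\in\C$ contains a point $x\in K=Z\cup\pa E$. If $x\notin O$, then $x\in\pa E$, and so $x\in\pa E'$. If $x\in O$, then $\gamma$ meets some $G_i$, and it meets $\pa G_i$ by Lemma \ref{lemma loops}(ii). Thus $\pa F$ is spanning.

We let $\delta\to0^+$ and use the lower semicontinuity of $\psi$, whose proof did not involve \eqref{hp}. This gives $\psi(\e)=\phi(\e)$ and, with \eqref{phi basic}, the first assertion of the theorem.

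\medskip
\noindent{\it Step four}: Let $\{E_j\}_j$ be a minimizing sequence for $\psi(\e)$. Theorem \ref{thm compactness} applies to $(\pa E_j,E_j)$, and we now denote its limit by $(K,E)$. If $|E|=\e$, then $E_j\to E$ in $L^1$, so $(K,E)$ is a generalized minimizer, and step one gives the assertion on $\theta$.

Suppose that $|E|<\e$, and let $R$ and $p$ be as in \eqref{chain}. It suffices to modify the sets outside $B_R$ so as to obtain a minimizing sequence that converges in $L^1$, since the previous case then applies.

Take a smooth concave bijection $g$ of $[0,\infty)$ with $g(t)=t$ on $[0,R]$ and $g(t)/t\to0$ as $t\to\infty$. The diffeomorphism $f(x)=g(|x|)\,x/|x|$ is the identity on $B_R$, and its differential has norm at most $g(|x|)/|x|\le1$. In every bounded annulus outside $B_R$, the volume of $E_j$ and the area of $\pa E_j$ tend to zero. Therefore the sets $A_j=f(E_j)\in\E_*$ satisfy
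\[
A_j\to E\ \text{ in }L^1\,,\qquad\Hn(\pa A_j\setminus B_R)\to0\,,
\]
and their boundaries are spanning by Lemma \ref{lemma loops}(iii).

Take a ball $B$ of volume $\e-|E|$, at positive distance from $B_R$, with $\Hn(\pa B\cap\pa A_j)=0$ for all $j$. The last condition excludes only countably many centers. By \eqref{symm}, the open sets $F_j=(A_j\setminus\overline B)\cup(B\setminus\overline{A_j})$ belong to $\E_*$, and
\[
(\pa A_j\setminus B)\cup\pa B\subset\pa F_j\subset\pa A_j\cup\pa B\,.
\]
So $\pa F_j$ is spanning by Lemma \ref{lemma loops}(ii). Moreover $F_j\to E\cup B$ in $L^1$ and, by equality in \eqref{chain},
\[
\limsup_{j\to\infty}\Hn(\pa F_j)\le\limsup_{j\to\infty}\Hn(B_R\cap\pa E_j)+p=\psi(\e)\,.
\]
Finally we apply Lemma \ref{lemma volume} to $(\pa F_j,F_j)$, with a field $X$ compactly supported outside $\overline{B_R}$ and such that $\int_B\Div X\ne0$. The sets $f_{t_j}(F_j)$ agree with $E_j$ in $B_R$, form a minimizing sequence for $\psi(\e)$, and converge to $E\cup B$ in $L^1$.
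\end{proof}

\begin{thebibliography}{MNR26}

\bibitem[AFP00]{AFP} L. Ambrosio, N. Fusco, and D. Pallara. {\it Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem[Alm76]{Alm} F. J. Almgren, Jr. Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints. {\it Mem. Amer. Math. Soc.}, 4(165), 1976.

\bibitem[DCL89]{DCL} E. De Giorgi, M. Carriero, and A. Leaci. Existence theorem for a minimum problem with free discontinuity set. {\it Arch. Rational Mech. Anal.}, 108:195--218, 1989.

\bibitem[DDG19]{DDG} C. De Lellis, A. De Rosa, and F. Ghiraldin. A direct approach to the anisotropic Plateau problem. {\it Adv. Calc. Var.}, 12:211--223, 2019.

\bibitem[DGM17]{DGM} C. De Lellis, F. Ghiraldin, and F. Maggi. A direct approach to Plateau's problem. {\it J. Eur. Math. Soc.}, 19:2219--2240, 2017.

\bibitem[Fed69]{Fed} H. Federer. {\it Geometric measure theory}. Springer, 1969.

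\bibitem[HP16]{HP} J. Harrison and H. Pugh. Existence and soap film regularity of solutions to Plateau's problem. {\it Adv. Calc. Var.}, 9:357--394, 2016.

\bibitem[HS85]{HS} J. Hass and P. Scott. Intersections of curves on surfaces. {\it Israel J. Math.}, 51:90--120, 1985.

\bibitem[KMS22]{KMS} D. King, F. Maggi, and S. Stuvard. Plateau's problem as a singular limit of capillarity problems. {\it Comm. Pure Appl. Math.}, 75, 2022. arXiv:1907.00551.

\bibitem[Mag12]{Mag} F. Maggi. {\it Sets of finite perimeter and geometric variational problems}. Cambridge University Press, 2012.

\bibitem[MNR23]{MNR} F. Maggi, M. Novack, and D. Restrepo. Plateau borders in soap films and Gauss' capillarity theory. arXiv:2310.20169, 2023.

\bibitem[MNR26]{MNR26} F. Maggi, M. Novack, and D. Restrepo. Wetting theorems in capillarity theory. arXiv:2610.19116, 2026.

\bibitem[Nov23]{Nov} M. Novack. On the relaxation of Gauss's capillarity theory under spanning conditions. arXiv:2311.05603, 2023.

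\bibitem[Sim83]{Sim} L. Simon. {\it Lectures on geometric measure theory}. Centre for Mathematical Analysis, Australian National University, 1983.

\end{thebibliography}

\end{document}
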